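\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\newcommand{\QQ}{\mathrm Q}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calT}{\mathcal T}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathrm e}

\title{Near critical scaling relations for planar Bernoulli percolation at complex parameters}
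\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Kesten's scaling relation $\theta(p)\asymp\theta_{\xi(p)}(p_c)$ for Bernoulli percolation on the square lattice holds in a complex sector with apex $p_c$. In particular, the Taylor series of $\theta$ at $p$ has radius of convergence of order $p-p_c$, and derivatives of all orders obey the bounds predicted by scaling. Assuming that the critical model has a scaling limit, as asserted in a recent preprint, we also turn the relation into an asymptotic equality which may be differentiated any number of times. In that case $\theta$ is strictly concave just above $p_c$.
\end{abstract}

\section{Introduction}

Let $\PP_p$ denote Bernoulli bond percolation on $\Z^2$: edges are open independently with probability $p$, and $\omega$ is the graph of open edges. The critical parameter is $p_c=1/2$. General background may be found in \cite{Gri99}, and the classical planar estimates that we use are stated in Appendix~\ref{sec:app}.

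Write $\La_r$ for the box $[-\lfloor r\rfloor,\lfloor r\rfloor]^2$ and $\partial\La_r$ for its boundary. The one arm probability, the infinite cluster density and the correlation length are
\[
\theta_r(p):=\PP_p[0\lra\partial\La_r],\qquad
\theta(p):=\lim_{N\to\infty}\theta_N(p),\qquad
\xi(p):=\lim_{N\to\infty}\frac{-N}{\log[\theta_N(p)-\theta(p)]}.
\]
Scaling theory predicts that, as $N\to\infty$ and $p\searrow p_c$,
\begin{equation}\label{eq:exponents}
\theta_N(p_c)=N^{-\xi_1+o(1)},\qquad \theta(p)=(p-p_c)^{\beta+o(1)},\qquad \xi(p)=(p-p_c)^{-\nu+o(1)},
\end{equation}
with $\beta=\nu\xi_1$. Kesten \cite{Kes87} established this relation in the form
\begin{equation}\label{eq:kesten}
c\,\theta_{\xi(p)}(p_c)\le\theta(p)\le C\,\theta_{\xi(p)}(p_c)\qquad\text{for all }p>p_c.
\end{equation}
This is also the main theorem of Duminil-Copin, Manolescu and Tassion \cite{DMT21}, who found a shorter proof. It was extended to FK-percolation in \cite{DM22}.

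Two kinds of finer information are known. For site percolation on the triangular lattice, van den Berg, Kiss and Nolin \cite[Section~2]{BKN18} proved that the ratio in \eqref{eq:kesten} converges when $\xi$ is replaced by a finite-size characteristic length. They used the near-critical scaling limit of \cite{GPS13,GPS18}. They also showed, by more robust arguments, that $\theta'(p)$ is of order $\theta(p)/(p-p_c)$. In another direction, Georgakopoulos and Panagiotis \cite{GP23} proved that $\theta$ is analytic on $(p_c,1]$. We know of no earlier bound of the predicted order near $p_c$ for the radius of convergence, or for $\theta^{(k)}$ with $k\ge2$.

Our main result provides these bounds by extending \eqref{eq:kesten} to complex parameters.

\begin{theorem}[Scaling relation in a complex sector]\label{thm:1}
There exist $c,C>0$ such that $\theta$ extends holomorphically from $(p_c,1)$ to the union of the discs $D_p:=\{z\in\mathbb C:|z-p|<c(p-p_c)\}$, $p\in(p_c,1)$, and
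\[
c\,\theta_{\xi(p)}(p_c)\le|\theta(z)|\le C\,\theta_{\xi(p)}(p_c)\qquad\text{for all }z\in D_p.
\]
Moreover, for every $p\in(p_c,1)$ and $k\ge1$,
\begin{equation}\label{eq:deriv}
|\theta^{(k)}(p)|\le k!\,\Big(\frac{C}{p-p_c}\Big)^k\,\theta_{\xi(p)}(p_c).
\end{equation}
\end{theorem}

The radius of $D_p$ has the optimal order. Indeed, Kesten and Zhang \cite{KZ87} proved that
\begin{equation}\label{eq:KZ}
\theta(p)\ge c(p-p_c)^{1-c}
\end{equation}
for some $c>0$, so the Taylor series at $p$ has radius of convergence at most $p-p_c$.

The stability below the correlation length \cite[Theorem~1.2]{DMT21} has a complex counterpart as well. Let $\pi(N)$ be the probability at $p_c$ of four alternating arms from $\La_1$ to $\partial\La_N$, and set $w(N):=N^2\pi(N)$. Recall that $\theta_N$ is a polynomial, and that $(p-p_c)w(N)$ is bounded for $N\le\xi(p)$.

\begin{theorem}[Stability in the complex critical window]\label{thm:2}
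For every $K>0$ there exists $C_K$ such that for all integers $N\ge1$ and all $z\in\mathbb C$ with $|z-p_c|\,w(N)\le K$,
\[
\Big|\frac{\theta_N(z)}{\theta_N(p_c)}-1\Big|\le C_K\,|z-p_c|\,w(N).
\]
\end{theorem}

These two theorems are unconditional. Our last result assumes a weak form of the existence of the scaling limit, at $p_c$ only.
\begin{enumerate}[label=(SL)]
\item For every finite family of squares $y_i+[-a_i,a_i]^2\subset\mathbb R^2$ with $a_i>0$ and pairwise disjoint boundaries, the joint law under $\PP_{p_c}$ of the events $\{\Gamma_i\lra\Gamma_j\}$, where $\Gamma_i:=\lfloor Ny_i\rfloor+\partial\La_{a_iN}$, converges as the real number $N$ tends to infinity.
\end{enumerate}

\begin{theorem}[Exact scaling relation for all derivatives]\label{thm:3}
Assume \textup{(SL)}. Then the exponents in \eqref{eq:exponents} exist, $\beta=\nu\xi_1\in(0,1)$, and there exists $A\in(0,\infty)$ such that for every $k\ge0$,
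\[
\lim_{p\searrow p_c}\frac{(p-p_c)^k\,\theta^{(k)}(p)}{\theta_{\xi(p)}(p_c)}=A\,\beta(\beta-1)\cdots(\beta-k+1).
\]
In particular, $\theta(p)\sim A\,\theta_{\xi(p)}(p_c)$, and $\theta$ is strictly concave on some interval $(p_c,p_c+\eps)$.
\end{theorem}

We prove in Lemma~\ref{lem:loops} that (SL) follows from the convergence of the critical loop ensemble. On the square lattice, convergence to $\mathrm{CLE}_6$ is asserted in the preprint \cite{OAI26}. We have not verified its proof, and therefore keep (SL) as a hypothesis. When the limit is $\mathrm{CLE}_6$, the computations of \cite{LSW02,SW01} give $\xi_1=5/48$, $\nu=4/3$ and $\beta=5/36$. The case $k=0$ is the analogue of the result of \cite{BKN18}, for the square lattice and the true correlation length. To our knowledge, the asymptotics of the derivatives were not known on the triangular lattice either.

Our approach is to bound every term of the Taylor expansion in $p$. The $k$-th term counts sets of $k$ jointly pivotal edges, and the essential point is to lose no more than a factor $C^k$. The same expansion yields near-critical limits from critical ones, without the construction of \cite{GPS18}.

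\paragraph{Organization of the paper} Section~\ref{sec:2} deduces Theorems~\ref{thm:1} and~\ref{thm:2} from two propositions on jointly pivotal sets, which are proved in Section~\ref{sec:3}. Section~\ref{sec:4} derives Theorem~\ref{thm:3} with the help of a third proposition, proved in Section~\ref{sec:5}. The appendix lists the classical estimates \ref{E1}--\ref{E6} and relates (SL) to loop ensembles.

\paragraph{Some general notation} We write $\PP=\PP_{p_c}$, $\EE$ for its expectation and $\omega^\star$ for the dual configuration. Distances in the plane are measured in the sup norm $|\cdot|$, and radii are rounded down. Unless stated otherwise, $c,C$ and the constants in $\asymp$ are absolute, and may change from line to line.

Let $\La_r(x):=x+\La_r$. The annulus $\Ann_x(r,R)$ is the graph formed by the edges of $\La_R(x)$ that are not in $\La_r(x)$; we omit $x$ when $x=0$. A \emph{crossing cluster} is a component of $\omega\cap\Ann_x(r,R)$ meeting both boundaries. The four arm event $\calA_4(r,R)$ is the event that $\Ann(r,R)$ has at least two crossing clusters. Set
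\[
\pi(r,R):=\PP[\calA_4(r,R)],\qquad \pi(R):=\pi(1,R),\qquad\theta_{r,R}(p):=\PP_p[\La_r\lra\partial\La_R],
\]
with the value $1$ if the annulus is empty. The letter $\alpha$ denotes the constant of \ref{E2}.

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:2}

For $0\le n<N\le\infty$, let $f_{n,N}$ be the indicator that $\La_n$ is connected to $\partial\La_N$, or to infinity if $N=\infty$. For an edge $e$, set $\partial_ef(\omega):=f(\omega\cup e)-f(\omega\setminus e)$. For a finite set of edges $S$, set $\partial_S:=\prod_{e\in S}\partial_e$. An expectation is affine in the parameter of each edge. Hence, if the parameter is changed from $p$ to $p+t$ on a finite set $E$, the expectation of $f$ becomes
\begin{equation}\label{eq:taylor}
\sum_{S\subset E}t^{|S|}\,\EE_p[\partial_Sf].
\end{equation}

Let $\Piv_{n,N}(S)$ be the event that $S$ is \emph{jointly pivotal}: for each $e\in S$, one can modify $\omega$ on $S$ so that $e$ is pivotal for $f_{n,N}$. The modification may depend on $e$. Outside of this event $\partial_Sf_{n,N}$ vanishes, so
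\begin{equation}\label{eq:piv}
|\EE_p[\partial_Sf_{n,N}]|\le2^{|S|}\,\PP_p[\Piv_{n,N}(S)].
\end{equation}

The first proposition treats finite annuli at $p_c$. The case $q>1$ is needed only in Section~\ref{sec:5}.

\begin{proposition}\label{prop:finite}
There exists $C_1$ such that for all integers $0\le n<N$, $1\le\ell\le N-n$ and $k\ge1$, and for $q\in\{1,1+\alpha/2\}$,
\[
\sum_{|S|=k}\PP[\Piv_{n,N}(S)]^q\le\ee^{C_1(N/\ell)^2}\big(C_1\ell^2\pi(\ell)^q\big)^k.
\]
When $n=0$, the right-hand side may be multiplied by $\theta_\ell(p_c)^q$.
\end{proposition}

The second one treats infinite volume above $p_c$.

\begin{proposition}\label{prop:infinite}
There exists $C_2$ such that for all $p\in(p_c,1)$ and $k\ge1$, with $L:=\lceil\xi(p)\rceil$,
\[
\sum_{|S|=k}\PP_p[\Piv_{0,\infty}(S)]\le\theta_L(p_c)\,\big(C_2\,w(L)\big)^k.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Fix $p$ and set $a_k:=\sum_{|S|=k}\EE_p[\partial_Sf_{0,\infty}]$, so that $a_0=\theta(p)$. By \eqref{eq:piv}, Proposition~\ref{prop:infinite} and \ref{E5}, for $k\ge1$,
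\begin{equation}\label{eq:ak}
|a_k|\le\sum_{|S|=k}|\EE_p[\partial_Sf_{0,\infty}]|\le\theta_{\xi(p)}(p_c)\Big(\frac{C_3}{p-p_c}\Big)^k,
\end{equation}
where we may take $C_3\ge1$.

Let $t$ be real, with $|t|<(p-p_c)/C_3$ and $p+t<1$. Give the parameter $p+t$ to the edges of $\La_n$ and the parameter $p$ to all others, and let $F_n$ be the probability that $0\lra\infty$. By \eqref{eq:taylor} and \eqref{eq:ak}, $F_n\to\sum_ka_kt^k$. On the other hand, if the cluster of $0$ is finite and reaches $\partial\La_n$, then the decreasing event $\mathcal O_n$ of \ref{E5} occurs. Therefore
\[
0\le\theta_n(p+t)-F_n\le\PP_{\min(p,p+t)}[\mathcal O_n]\longrightarrow0,
\]
and $\theta(p+t)=\sum_ka_kt^k$. Together with \eqref{eq:ak}, this proves \eqref{eq:deriv}.

The series defines a holomorphic extension to $D_p$. Two intersecting discs share an interval of $(p_c,1)$, so their extensions agree. Finally, if the constant $c$ defining $D_p$ is small enough, \eqref{eq:ak} and \eqref{eq:kesten} give
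\[
|\theta(z)-\theta(p)|\le2cC_3\,\theta_{\xi(p)}(p_c)\le\tfrac12\theta(p)\qquad\text{for }z\in D_p.
\]
The bounds on $|\theta(z)|$ now follow from \eqref{eq:kesten}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:w}, there exists $\delta=\delta(K)\in(0,1)$ such that $\ell:=\lfloor\delta N\rfloor$ satisfies $2C_1w(\ell)\le w(N)/(2K)$ whenever $N\ge1/\delta$. For such $N$, \eqref{eq:taylor}, \eqref{eq:piv} and Proposition~\ref{prop:finite} give
\[
|\theta_N(z)-\theta_N(p_c)|\le\ee^{4C_1/\delta^2}\,\theta_\ell(p_c)\sum_{k\ge1}\Big(\frac{|z-p_c|\,w(N)}{2K}\Big)^k.
\]
This suffices, since $\theta_\ell(p_c)\le C(\delta)\theta_N(p_c)$ by \ref{E1}. The values $N<1/\delta$ involve finitely many polynomials on bounded discs, and are covered by increasing $C_K$.
\end{proof}

\section{Proof of Propositions~\ref{prop:finite} and~\ref{prop:infinite}}\label{sec:3}

We surround the edges of $S$ by disjoint annuli in which arm events must occur, and then sum over $S$ along a spanning forest. Decompositions of this kind appear in the annulus structures of \cite{GPS10} and in the moment bounds for cluster volumes of \cite{Kis14}.

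Let $x(e)$ be the left or bottom endpoint of the edge $e$. Fix a finite set $Y\subset\Z^2$ containing $x_0:=0$, and a set $S$ of $k\ge1$ edges. Enumerate $S$ greedily: given $e_1,\dots,e_{i-1}$, choose $e_i$ among the remaining edges so that $x_i:=x(e_i)$ maximises
\[
d_i:=\dist(x_i,Y\cup\{x_1,\dots,x_{i-1}\}).
\]
Ties are broken by a fixed rule. Note that $d_1\ge\dots\ge d_k\ge0$. Fix also integers $\ell\ge1$ and $0\le\ell_0\le\dist(0,Y\setminus\{0\})$, and set $\ell_i:=d_i\wedge\ell$ for $i\ge1$.

\begin{lemma}\label{lem:annuli}
There exist sets $\mathfrak A_0,\dots,\mathfrak A_k$ of pairs of integers, with at most $6k+1$ pairs in total and $1\le r<R\le\ell_i/16$ for $(r,R)\in\mathfrak A_i$, such that the following holds. The annuli $\Ann_{x_i}(r,R)$ with $(r,R)\in\mathfrak A_i$ are pairwise edge-disjoint, they contain no edge of $S$, and
\begin{equation}\label{eq:annuli}
\prod_{(r,R)\in\mathfrak A_0}\theta_{r,R}(p_c)\ \prod_{i=1}^k\prod_{(r,R)\in\mathfrak A_i}\pi(r,R)\le C^k\,\theta_{\ell_0}(p_c)\prod_{i=1}^k\pi(\ell_i).
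\end{equation}
\end{lemma}

\begin{proof}
Call $(i,j)$ \emph{admissible} if $0\le i\le k$, $j\ge0$ and $2^{j+5}\le\ell_i$. Call an admissible pair \emph{obstructed} if some $y\in\{x_1,\dots,x_k\}$ satisfies $2^{j-1}\le|y-x_i|\le2^{j+2}$.

We first show that at most $5k$ pairs are obstructed. Let $(i,j)$ be obstructed by $y$. By admissibility, $x_i$ is the only point of $Y\cup\{x_1,\dots,x_i\}$ in $\La_{2^{j+3}}(x_i)$. Let $m>i$ be minimal such that $x_m$ lies in this box. Then $d_m\le2^{j+3}$. At step $m$, the point $y$ is still available. It is at distance at least $2^{j-1}$ from $x_i$, and at least $2^{j+2}$ from all other points of $Y\cup\{x_1,\dots,x_{m-1}\}$. The greedy rule therefore gives $d_m\ge2^{j-1}$. Thus each $m$ arises from at most five values of $j$. Moreover $(m,j)$ determines $i$, because the centres admissible at scale $j$ are at mutual distances at least $2^{j+5}$. This gives the bound $5k$.

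If $(i,j)$ is admissible and unobstructed, then $\Ann_{x_i}(2^j,2^{j+1})$ contains no edge of $S$. Suppose that it meets the annulus of an admissible pair $(i',j')$ with $i'>i$, and let $D:=|x_i-x_{i'}|\ge\ell_{i'}$. The second annulus lies in $\La_{D/16}(x_{i'})$. This forces $\frac{16}{17}2^j\le D\le\frac{16}{15}2^{j+1}$, so $x_{i'}$ obstructs $(i,j)$, a contradiction. The annuli of unobstructed pairs are therefore edge-disjoint.

For each $i$, merge consecutive unobstructed scales into maximal annuli, and let $\mathfrak A_i$ record their radii. If $o_i$ scales are obstructed at $x_i$, then $|\mathfrak A_i|\le o_i+1$. The part of $\La_{\ell_i}(x_i)$ not covered by these annuli consists of $\La_1(x_i)$ and at most $o_i+1$ annuli with ratio of radii at most $32$. Quasi-multiplicativity, see \ref{E1} and \ref{E2}, bounds the product over $\mathfrak A_i$ by $C^{o_i+1}\pi(\ell_i)$ for $i\ge1$, and by $C^{o_0+1}\theta_{\ell_0}(p_c)$ for $i=0$. Since $\sum_io_i\le5k$, we obtain \eqref{eq:annuli}.
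\end{proof}

\begin{lemma}\label{lem:forest}
For every function $g\ge0$ on the nonnegative integers,
\[
\sum_{|S|=k}\ \prod_{i=1}^kg(d_i)\le\ee^{|Y|}\Big(2\ee\sum_{x\in\Z^2}g(|x|)\Big)^k.
\]
\end{lemma}

\begin{proof}
Give $e_i$ as parent a point of $Y$ or an earlier edge realising the distance $d_i$. Each of the $k!$ labellings of $S$ by $\{1,\dots,k\}$ then defines a forest on $Y\sqcup\{1,\dots,k\}$ with set of roots $Y$. There are at most $(|Y|+k)^k\le k!\,\ee^{|Y|+k}$ such forests. For a fixed forest, sum over the positions of the $k$ edges, starting from the leaves. Each edge contributes at most $2\sum_xg(|x|)$. Dividing by $k!$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $Y$ consist of $\ell\Z^2\cap\La_N$ and the corners of $\La_n$ and $\La_N$, so that $|Y|\le C(N/\ell)^2$. Take $\ell_0=\ell$ if $n=0$, and $\ell_0=0$ otherwise. Only sets $S\subset\Ann(n,N)$ contribute, and for these $d_i\le\ell$ for all $i$.

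We claim that for $i\ge1$ and $(r,R)\in\mathfrak A_i$, the event $\Piv_{n,N}(S)$ implies an event of probability at most $C\pi(r,R)$ that depends only on $\Ann_{x_i}(r,R)$. Modify $\omega$ on $S$ so that $e_i$ is pivotal and closed. This does not affect the annulus. The set of vertices connected to $\La_n$ and the set of vertices connected to $\partial\La_N$ are now disjoint, and each contains an endpoint of $e_i$. Let $h$ be the distance from $x_i$ to $\La_n\cup\partial\La_N$, and $s:=\max(r,h\wedge R)$. If $s>r$, the two sets produce four arms in $\Ann_{x_i}(r,s)$. When $s\ge R/8$, the claim follows from \ref{E2}.

Suppose that $s<R/8$. The box $\La_R(x_i)$ contains no point of $Y$ and has diameter less than $N-n$, so it meets exactly one side of one of the two squares. Let $y$ be the projection of $x_i$ on this side. The set of vertices connected to the other square avoids this side, and contains a path from $e_i$ to $\partial\La_R(x_i)$. Hence the half-plane three arm event $\calH_y(2s,R/2)$ of \ref{E4} occurs. It depends only on $\Ann_{x_i}(s,R)$. The two arm events together have probability at most
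\[
C\pi(r,s)(s/R)^2\le C\pi(r,s)\pi(s,R)\le C\pi(r,R),
\]
which proves the claim.

If $n=0$, joint pivotality also implies that each annulus of $\mathfrak A_0$ is crossed by an open path. Independence and Lemma~\ref{lem:annuli} thus give
\[
\PP[\Piv_{n,N}(S)]\le C^k\,\theta_{\ell_0}(p_c)\prod_{i=1}^k\pi(d_i).
\]
We conclude by Lemma~\ref{lem:forest} with $g(d)=\pi(d)^q\mathbf 1_{d\le\ell}$, and \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Take $Y=\{0\}$ and $\ell=\ell_0=L$. As above, $\Piv_{0,\infty}(S)$ implies one arm in each annulus of $\mathfrak A_0$ and four arms in all the other annuli; there is now no boundary case. By \ref{E5} and Lemma~\ref{lem:annuli}, these events have joint $\PP_p$-probability at most
\begin{equation}\label{eq:short}
C^k\,\theta_L(p_c)\prod_{m=1}^k\pi(d_m\wedge L).
\end{equation}

To sum over $S$, we need some decay beyond the scale $L$. Let $M:=KL$, with $K$ an integer. To each $u\in M\Z^2$ associate the tile $u+[-M/2,M/2)^2$. Call this tile \emph{bad} if $\omega^\star$ crosses $\Ann_u(M,2M)$. By \ref{E5}, we may fix $K$ independently of $p$ so that a tile is bad with probability at most $(8\ee)^{-25}$. Call the tile \emph{free} if $\La_{4M}(u)$ contains none of $x_0,\dots,x_k$. At most $81(k+1)$ tiles are not free.

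Choose $i\in\{1,\dots,k\}$ maximising $id_i$, and set $T:=id_i/L$ and $s:=\lfloor d_i/(10M)\rfloor$. The points $x_0,\dots,x_i$ are at mutual distances at least $d_i\ge10Ms$. On $\Piv_{0,\infty}(S)$, each $e_m$ is crossed by a dual circuit which surrounds the origin and is open in $\omega^\star$, except possibly where it crosses $S$. For $1\le m\le i$, this circuit leaves $\La_{d_i/2}(x_m)$. The tiles that it visits therefore contain a self-avoiding path of $s$ tiles, diagonal steps being allowed, which starts at the tile containing the midpoint of $e_m$. These $i$ paths are disjoint, and every free tile on them is bad.

Let $\mathcal D$ be the event that there exist $i$ such paths whose free tiles are all bad. There are at most $8^{is}$ choices of paths. For each choice, at least $(is-81(k+1))/25$ free tiles have centres in the same class modulo $5M\Z^2$, and such tiles are bad independently. Since $is\ge T/(10K)-k$,
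\[
\PP_p[\mathcal D]\le8^{is}(8\ee)^{81(k+1)-is}\le C^k\ee^{-T/(10K)}.
\]
By the choice of $i$ we have $d_m/L\le T/m$ for every $m$, whence
\[
\sum_{m=1}^k\sqrt{d_m/L}\le2\sqrt{Tk}\le\frac T{10K}+10Kk.
\]
The event $\mathcal D$ depends only on edges at distance more than $2M$ from $x_0,\dots,x_k$, so it is independent of the arm events in \eqref{eq:short}. Altogether,
\[
\PP_p[\Piv_{0,\infty}(S)]\le C^k\,\theta_L(p_c)\prod_{m=1}^kg(d_m),\qquad g(d):=\pi(d\wedge L)\,\ee^{-\sqrt{d/L}}.
\]
By \eqref{eq:w}, $\sum_xg(|x|)\le Cw(L)$, and Lemma~\ref{lem:forest} completes the proof.
\end{proof}

\section{Derivation of Theorem~\ref{thm:3} from Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:4}

For real $N\ge1$, set $W_N:=\theta_{N,2N}'(p_c)$. By \ref{E3} and Proposition~\ref{prop:finite}, $W_N\asymp w(N)$. The hypothesis (SL) enters only through the following statement.

\begin{proposition}\label{prop:window}
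Assume \textup{(SL)}. For all $0<a<b$, the functions $\lambda\mapsto\theta_{aN,bN}(p_c+\lambda/W_N)$ converge as $N\to\infty$, locally uniformly on $\mathbb C$, to an entire function $\Phi_{a,b}$.
\end{proposition}

To pass from annuli to arms issued from a point, we use a well-known coupling; compare with \cite{Kes86,GPS13}.

\begin{lemma}\label{lem:onearm}
For $p\ge p_c$ and $1\le r\le R\le N$,
\[
\Big|\frac{\theta_N(p)}{\theta_R(p)}-\frac{\theta_{r,N}(p)}{\theta_{r,R}(p)}\Big|\le C(r/R)^c.
\]
\end{lemma}

\begin{proof}
Sample $\omega$, $\omega'$ and $\omega''$ with laws $\PP_p$, $\PP_p[\,\cdot\mid0\lra\partial\La_R]$ and $\PP_p[\,\cdot\mid\La_r\lra\partial\La_R]$ edge by edge, using the same uniform variable for the three conditional laws. By the FKG inequality, a revealed edge which is open in $\omega$ is also open in $\omega'$ and $\omega''$. Explore outwards from $\La_r$ so as to reveal the innermost $\omega$-open circuit $\gamma$ in $\La_R$ surrounding $\La_r$, together with its interior and nothing else. By \ref{E1}, $\gamma$ exists with probability at least $1-C(r/R)^c$. In that case, the unrevealed parts of $\omega'$ and $\omega''$ both have law $\PP_p[\,\cdot\mid\gamma\lra\partial\La_R]$, and we take them equal. Then $0\lra\partial\La_N$ in $\omega'$ if and only if $\La_r\lra\partial\La_N$ in $\omega''$.
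\end{proof}

We also use two facts from \cite[Chapter~1]{BGT87}. Suppose that $g>0$ is measurable and that $g(tx)/g(x)$ has a limit in $(0,\infty)$ as $x\to\infty$, for every $t>0$. Then the limit is $t^\rho$ for some $\rho$, and the convergence is locally uniform in $t$; one says that $g$ is regularly varying of index $\rho$. If $\rho>0$, there is a regularly varying $\tilde g$ of index $1/\rho$ with $g(\tilde g(x))\sim x$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
\emph{Step 1: choice of the scale.} For $t>0$, the ratio $W_{tN}/W_N$ converges to $\Phi_{t,2t}'(0)$, which is positive since $W_N\asymp w(N)$. Thus $W$ is regularly varying. Its index is at least $\alpha$ by \eqref{eq:w}, and we call it $1/\nu$. We may then choose integers $N=N(p)$, regularly varying of index $\nu$ in the variable $1/(p-p_c)$, such that
\[
(p-p_c)W_{N}\longrightarrow1\qquad\text{as }p\searrow p_c.
\]
By \ref{E5} and \eqref{eq:w}, $N\asymp\xi(p)$.

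\emph{Step 2: ratios of one arm probabilities.} Let $0<\eta<a<b$. By Lemma~\ref{lem:onearm} and Proposition~\ref{prop:window}, every limit point of $\theta_{bN}(p)/\theta_{aN}(p)$ is within $C(\eta/a)^c$ of $\Phi_{\eta,b}(1)/\Phi_{\eta,a}(1)$. Here the denominator is positive by monotonicity and \ref{E1}. As $\eta$ is arbitrary, the ratio converges. Its limit is positive by the FKG inequality and \ref{E1}.

The same argument with $\lambda=0$ shows that $\theta_{bx}(p_c)/\theta_{ax}(p_c)$ has a positive limit as $x\to\infty$. Hence $x\mapsto\theta_x(p_c)$ is regularly varying, with an index $-\xi_1$ which is negative by \ref{E1}.

\emph{Step 3: the density.} For small $\delta>0$, write
\[
\frac{\theta(p)}{\theta_N(p_c)}=\frac{\theta(p)}{\theta_{N/\delta}(p)}\cdot\frac{\theta_{N/\delta}(p)}{\theta_{\delta N}(p)}\cdot\frac{\theta_{\delta N}(p)}{\theta_{\delta N}(p_c)}\cdot\frac{\theta_{\delta N}(p_c)}{\theta_N(p_c)}.
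\]
The first factor is at most $1$. By the FKG inequality and \ref{E5}, it is at least $1-\PP_p[\mathcal O_{N/\delta}]\ge1-C\ee^{-c/\delta}$. The third factor is $1+O(\delta^\alpha)$ by Theorem~\ref{thm:2} and \eqref{eq:w}. The other two converge in $(0,\infty)$ by Step~2. Since $\delta$ is arbitrary, there exists $A_1\in(0,\infty)$ such that
\begin{equation}\label{eq:A1}
\theta(p)\sim A_1\,\theta_N(p_c).
\end{equation}

\emph{Step 4: the correlation length.} We use a finite-size approximation, in the spirit of \cite{Dum13}. Let $p^\star:=1-p$, let $K\ge5$ be an integer and set $g:=\theta_{N,KN}(p^\star)$. We claim that
\begin{equation}\label{eq:finitesize}
c\,g/K\le\ee^{-KN/\xi(p^\star)}\le8Kg.
\end{equation}
The set $N\Z^2\cap\partial\La_{KN}$ has $8K$ points. One of them, say $x$, satisfies $\PP_{p^\star}[\La_N\lra\La_N(x)]\ge g/(8K)$. Join $j$ successive translates of this event by open circuits in the annuli $\Ann_{ix}(N,2N)$, $0\le i\le j$. The FKG inequality, \ref{E1} and \ref{E6} give
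\[
\theta_{jKN}(p^\star)\ge\theta_{2N}(p^\star)\,c^{j+1}(g/8K)^j.
\]
Conversely, follow a self-avoiding open path from $y_0:=0$ to $\partial\La_{jKN}$. Once $y_i$ is defined, continue along the path until it hits $\partial\La_{KN}(y_i)$, and let $y_{i+1}$ be a nearest point of $N\Z^2\cap\partial\La_{KN}(y_i)$. This yields $j$ edge-disjoint crossings of annuli, so $\theta_{jKN}(p^\star)\le(8Kg)^j$ by the BK inequality. Letting $j\to\infty$ proves \eqref{eq:finitesize}.

As $p\searrow p_c$, $g$ converges to $\Phi_{1,K}(-1)$, which is positive by \eqref{eq:finitesize}. All limit points of $N/\xi(p^\star)$ are thus within $CK^{-1}\log K$ of $-K^{-1}\log\Phi_{1,K}(-1)$. Letting $K\to\infty$, and using \ref{E6} and $N\asymp\xi(p)$, we find that $\xi(p)\sim A_2N$ for some $A_2\in(0,\infty)$.

\emph{Step 5: the derivatives.} Steps 2 to 4 give $\theta(p)\sim A\,\theta_{\xi(p)}(p_c)$ with $A:=A_1A_2^{\xi_1}$. They also give \eqref{eq:exponents} with $\beta=\nu\xi_1>0$, and \eqref{eq:KZ} shows that $\beta<1$. Consider the functions
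\[
h_p(u):=\frac{\theta(p_c+u(p-p_c))}{\theta_{\xi(p)}(p_c)}.
\]
By \eqref{eq:A1} and regular variation, $h_p(u)\to Au^\beta$ for real $u>0$. By Theorem~\ref{thm:1}, the $h_p$ are holomorphic and uniformly bounded on the disc $|u-1|<c$. Vitali's theorem implies that $h_p^{(k)}(1)\to A\beta(\beta-1)\cdots(\beta-k+1)$, as required. For $k=2$ the limit is negative, which gives the concavity.
\end{proof}

\section{Proof of Proposition~\ref{prop:window}}\label{sec:5}

We will show that each Taylor coefficient converges. The reason is that, seen from far away, opening an edge has the same effect as opening a whole box, up to a scalar factor. This is a variant of the coupling property of \cite{GPS13}. We prove it for the square lattice by a Markov chain argument in the tradition of \cite{Kes86}.

Fix integers $r<R$. Let $\Pi(\omega)$ be the partition of $\partial\La_R$ given by connections in $\omega\cap\La_R$. For each of the two edges $e$ with $x(e)=0$, define signed measures on partitions by
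\[
\sigma_e(F):=\EE[F(\Pi(\omega\cup e))-F(\Pi(\omega\setminus e))],\qquad
\sigma_\square(F):=\EE[F(\Pi(\omega\cup\La_r))-F(\Pi(\omega))].
\]
Write $\|\sigma\|:=\sup_{|F|\le1}|\sigma(F)|$. The edge $e$ affects $\Pi$ only on $\calA_4(1,R)$, so $\|\sigma_e\|\le2\pi(R)$.

\begin{lemma}\label{lem:replace}
There exists $C$ with the following property. For every $\eps>0$, if $r$ and $R/r$ are large enough, there exists $\rho_e\in[0,C\pi(r)]$ such that
\[
\|\sigma_e-\rho_e\sigma_\square\|\le\eps\,\pi(R).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:window} subject to Lemma~\ref{lem:replace}]
Let $f:=f_{aN,bN}$. By \eqref{eq:taylor}, the coefficient of $\lambda^k$ is
\[
s_k(N):=W_N^{-k}\sum_{|S|=k}\EE[\partial_Sf].
\]
For every small $\delta$ and all large $N$, Proposition~\ref{prop:finite} with $\ell=\lfloor\delta N\rfloor$ and \eqref{eq:w} give
\begin{equation}\label{eq:entire}
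|s_k(N)|\le\ee^{C(b/\delta)^2}(C\delta^\alpha)^k\qquad\text{for all }k\ge1.
\end{equation}
It is therefore enough to prove that each $s_k(N)$ converges. For $k=0$ this is part of (SL). Fix $k\ge1$; constants in $O(\cdot)$ may now depend on $a$, $b$ and $k$. Since $\partial_e\partial_e=0$,
\[
s_k(N)=\frac{N^{2k}}{k!\,W_N^k}\int_{(\mathbb R^2)^k}G_N(y)\,dy,\qquad
G_N(y):=\sum_{\substack{e_1,\dots,e_k\\x(e_i)=\lfloor Ny_i\rfloor}}\EE[\partial_{e_1}\cdots\partial_{e_k}f].
\]

Let $\Omega_\delta$ be the set of $y$ such that $a+3\delta<|y_i|<b-3\delta$ for all $i$, and $|y_i-y_j|>3\delta$ for $i\ne j$. For large $N$, the part of the support of $G_N$ outside $\Omega_\delta$ has volume $O(\delta)$. Proposition~\ref{prop:finite} with $q=1+\alpha/2$ and $\ell=\lfloor(b-a)N\rfloor$ shows that $\|G_N\|_{L^q}=O(\pi(N)^k)$. By H\"older's inequality, the complement of $\Omega_\delta$ contributes $O(\delta^{1-1/q})$ to $s_k(N)$.

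Given $\eps\in(0,1)$, take $R=\lfloor\delta N\rfloor$ and $r=\lfloor\eta N\rfloor$, with $\eta$ so small that Lemma~\ref{lem:replace} applies for large $N$. For $y\in\Omega_\delta$ and $x_i:=\lfloor Ny_i\rfloor$, the boxes $\La_R(x_i)$ are disjoint and contained in $\Ann(aN,bN)$. The function $f$ depends on the edges in these boxes only through the $k$ boundary partitions. Averaging over the other edges gives a function $\bar f$ of the partitions, with values in $[0,1]$. Up to translations,
\[
\EE[\partial_{e_1}\cdots\partial_{e_k}f]=(\sigma_{e_1}\otimes\dots\otimes\sigma_{e_k})(\bar f)=\rho_{e_1}\cdots\rho_{e_k}\,\sigma_\square^{\otimes k}(\bar f)+O(\eps\,\pi(R)^k),
\]
where the factors were replaced one at a time. Now
\[
\sigma_\square^{\otimes k}(\bar f)=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,\EE\Big[f\Big(\omega\cup\bigcup_{i\in I}\La_r(x_i)\Big)\Big].
\]
Each random variable on the right is determined by the pairwise connections in $\omega$ between $\partial\La_{aN}$, $\partial\La_{bN}$ and the $\partial\La_r(x_i)$. By (SL) and dominated convergence, $\frac1{k!}\int_{\Omega_\delta}\sigma_\square^{\otimes k}(\bar f)\,dy$ has a limit $J$.

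Set $t_N:=N^2W_N^{-1}\sum_{x(e)=0}\rho_e$. For fixed $\delta$ and $\eta$, this quantity is bounded in $N$, and it does not depend on $(a,b,k)$. We have shown that
\[
s_k(N)=t_N^kJ+o(1)+O(\delta^{1-1/q}+\eps\delta^{-2k}).
\]
Apply this also to $(a,b,k)=(1,2,1)$, for which the left-hand side equals $1$, and call $J'$ the corresponding limit. Given $\kappa\in(0,1/2)$, choose $\delta$ and then $\eps$ so that for large $N$,
\[
|s_k(N)-t_N^kJ|\le\kappa\qquad\text{and}\qquad|1-t_NJ'|\le\kappa.
\]
Then $J'\neq0$, and $J/J'^k$ is bounded independently of $\kappa$, because $s_k(N)$ is bounded by \eqref{eq:entire}. Thus $s_k(N)=J/J'^k+O(\kappa)$ for large $N$. As $\kappa$ is arbitrary, $s_k(N)$ converges.
\end{proof}

It remains to prove Lemma~\ref{lem:replace}. We first show that most configurations with four arms can be glued to each other. Excluding half-plane three arm events at several scales, in order to separate the endpoints, is an idea taken from \cite[Section~4]{DMT21}.

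\begin{lemma}\label{lem:glue}
For every $\eps>0$ there exists $\gamma>0$ such that the following holds for all large $n$. There are events $\calG_n^-$ and $\calG_n^+$ of probability at least $1-\eps$, depending on $\Ann(n/2,n)$ and $\Ann(4n,8n)$ respectively, such that for $r\le n/2$ and $R\ge8n$,
\[
\PP[\calA_4(r,R)\mid\mathcal F]\ge\gamma\qquad\text{on }\ \calG_n^-\cap\calG_n^+\cap\calA_4(r,n)\cap\calA_4(4n,R).
\]
Here $\mathcal F$ is generated by the edges outside of $\Ann(n,4n)$.
\end{lemma}

\begin{proof}
Consider a segment of length at most $8n$ on the boundary of a half-plane, and let $1/n\le a\le b/50$. Covering the segment by $O(1/a)$ boxes of radius $an$, we obtain from \ref{E4} that
\begin{equation}\label{eq:three}
\PP[\calH_y(an,bn)\text{ occurs for some $y$ on the segment}]\le Ca/b^2.
\end{equation}
Take small constants $\eta_1,\dots,\eta_6$ with $\eta_{j+1}\le\eta_j/100$. Call a point $y\in\partial\La_n$ \emph{regular} if it is at distance at least $\eta_1n$ from the corners. For such $y$, let $H$ be the half-plane containing $\La_n$ with $y\in\partial H$. Let $\tilde H\supset H$ be its enlargement by $\eta_6n$, and $\tilde y$ the projection of $y$ on $\partial\tilde H$. Define $\calG_n^-$ by the following conditions. They are imposed on both $\omega$ and $\omega^\star$, lines being shifted by $1/2$ towards $\Ann(n,4n)$ in the dual case.
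\begin{enumerate}[label=(\alph*),noitemsep]
\item No path in $\Ann(n/2,n)$ joins $\partial\La_{n/2}$ to a point within $2\eta_1n$ of a corner of $\La_n$.
\item For every regular $y$ and $j=1,2,3$, the event $\calH_y(\eta_{j+1}n,\eta_jn/2)$ fails in $H$.
\item Conditionally on $\mathcal F$, with probability at least $1/2$, the event $\calH_{\tilde y}(\eta_6n,\eta_5n/2)$ fails in $\tilde H$ for every regular $y$.
\end{enumerate}
By \ref{E1}, \eqref{eq:three} and Markov's inequality, the $\eta_j$ may be chosen successively so that $\PP[\calG_n^-]\ge1-\eps$. Define $\calG_n^+$ in the same way along $\partial\La_{4n}$, exchanging the roles of inside and outside.

Suppose that $\calG_n^-\cap\calA_4(r,n)$ occurs, and take four alternating arms. By (a), each arm ends at a point $y$ at distance at least $2\eta_1n$ from the corners. It crosses the three half-annuli of (b) around $y$, so it is connected to $\partial H$ in each of them. Its cluster in $\Ann(r,n)$ thus contains four regular points at mutual distances at least $\eta_4n$. Proceeding one arm at a time, we may pick one such point per arm so that the chosen points $y_1,\dots,y_4$ are at mutual distances at least $\eta_4n/2$. By planarity, their types alternate along $\partial\La_n$.

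Let $\mathcal E_i$ be the event that $y_i$ is connected to $\partial\tilde H$ inside $\La_{\eta_5n}(y_i)$, by a path of its own type. The path from $y_i$ to $\partial\La_r$ crosses the half-annulus of (c), so $\PP[\mathcal E_i\mid\mathcal F]\ge1/2$. On $\mathcal E_i$, the rectangle $Q_i:=\La_{\eta_5n}(y_i)\cap(\tilde H\setminus H)$ is crossed in the short direction by a path connected to $y_i$. Define $y_i'$, $\mathcal E_i'$ and $Q_i'$ likewise along $\partial\La_{4n}$, with the same cyclic order and the same types.

Join $Q_i$ to $Q_i'$ in $\Ann(n,4n)$ by a chain of overlapping rectangles of width $\eta_6n$, which begins with $Q_i$ and ends with $Q_i'$. Let $U_i$ be the union of this chain with $\La_{\eta_5n}(y_i)$ and $\La_{\eta_5n}(y_i')$. Since the points are separated, we may arrange that the $U_i$ are disjoint, with a number of rectangles bounded in terms of $\eta_6$. Require $\mathcal E_i$, $\mathcal E_i'$, and crossings of the appropriate type in the long direction of all rectangles of the chain. Given $\mathcal F$, these events are monotone in the same direction and depend only on $U_i$. By the FKG inequality, \ref{E1} and independence, they occur for all four $i$ with conditional probability at least some $\gamma>0$. They produce four alternating arms across $\Ann(r,R)$.
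\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
It suffices to obtain the bound $C\eps\pi(R)$ for small $\eps$. Let $\gamma$ be given by Lemma~\ref{lem:glue}, and let $m$ be an integer to be chosen in terms of $\eps$ and $\gamma$. Choose radii $r<n_1<\dots<n_m=R$, and define the blocks
\[
B_1:=\Ann(r,n_1),\qquad B_{i+1}:=\Ann(4n_i,n_{i+1}).
\]
If $R/r$ is large, we may arrange that all blocks have ratio of radii at least any given $K$. Let $X_i:=\omega\cap B_i$, let $\calT_i$ be the event that $B_i$ has exactly two crossing clusters, and let $\calT:=\bigcap_i\calT_i$. Three crossing clusters imply the disjoint occurrence of four arms and one arm. Reimer's inequality \cite{Rei00}, \ref{E1} and \ref{E2} therefore give
\begin{equation}\label{eq:T}
\PP[\calA_4(r,R)\setminus\calT]\le CmK^{-c}\pi(r,R)\le\eps\,\pi(r,R)
\end{equation}
for $K=K(m,\eps)$ large. In particular, $Z:=\PP[\calA_4(r,R)\cap\calT]\ge\pi(r,R)/2$. Let $\QQ$ be the measure $\PP$ conditioned on $\calA_4(r,R)\cap\calT$.

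Let $\calJ_i$ be the four arm event in the annulus $B_i\cup\Ann(n_i,4n_i)\cup B_{i+1}$. On $\calT$, let $\bb_i$ be the indicator that the two crossing clusters of $B_i$ are connected in $\La_{n_i}$.

\begin{claim}\label{claim:chain}
On $\calT$, the events $\calA_4(r,R)$ and $\bigcap_{i<m}\calJ_i$ coincide. When they occur, $\bb_m=\bb_1$, whatever the configuration in $\La_r$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:chain}.} Clearly $\calA_4(r,R)\subset\calJ_i$. On $\calT\cap\calJ_i$, the annulus defining $\calJ_i$ has two crossing clusters, each containing one crossing cluster of $B_i$ and one of $B_{i+1}$. Hence $\bb_i=1$ implies $\bb_{i+1}=1$. If $\bb_i=0$, then $\La_{n_i}$ induces the same connections on $\partial\La_{n_i}$ as $B_i$ alone, so $\bb_{i+1}=0$. Finally, on $\calT\cap\bigcap_i\calJ_i$, both crossing clusters of $B_m$ are connected to $\partial\La_r$. Closing all edges of $\La_r$ gives $\bb_m=\bb_1=0$, so $\calA_4(r,R)$ occurs.\hfill$\diamond$

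\begin{claim}\label{claim:mix}
For a suitable $m=m(\eps)$ and all functions $u,v$ with $0\le u\le1$ and $|v|\le2$,
\[
\big|\QQ[u(X_1)v(X_m)]-\QQ[u(X_1)]\,\QQ[v(X_m)]\big|\le C\eps.
\]
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:mix}.} Under $\PP$, the events $\calJ_i$ are independent given the blocks. By Claim~\ref{claim:chain}, $(X_i)$ is therefore a Markov chain under $\QQ$. Let $\mu_i$ be the law of $X_i$ and $\mu$ that of $(X_i,X_{i+1})$. Then
\[
\mu(x,y)=Z^{-1}\varphi(x)\,\PP[\calJ_i\mid X_i=x,X_{i+1}=y]\,\psi(y),
\]
where
\begin{align*}
\varphi(x)&:=\PP[X_i=x,\ \calT_1,\dots,\calT_i,\ \calA_4(r,n_i)],\\
\psi(y)&:=\PP[X_{i+1}=y,\ \calT_{i+1},\dots,\calT_m,\ \calA_4(4n_i,R)].
\end{align*}
By \ref{E2}, $\sum\varphi\cdot\sum\psi\le CZ$. Consequently $\mu_i(x)\mu_{i+1}(y)\le CZ^{-1}\varphi(x)\psi(y)$. Writing $\calG^\pm:=\calG_{n_i}^\pm$, Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:doeblin}
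\mu(x,y)\ge c\gamma\,\mu_i(x)\mathbf 1_{\calG^-}(x)\,\mu_{i+1}(y)\mathbf 1_{\calG^+}(y).
\end{equation}
Moreover $1-\mu_i(\calG^-)\le Z^{-1}\pi(r,n_i/2)\,\eps\,\pi(n_i,R)\le C\eps=:\eps'$, and likewise for $\mu_{i+1}(\calG^+)$. These constants do not depend on $m$, and we may assume that $\eps'\le1/2$.

Let $h_i(x):=\QQ[u(X_1)\mid X_i=x]-\QQ[u(X_1)]$ and $\delta_i:=\mu_i(|h_i|)$. The Markov property gives $\mu_{i+1}(y)h_{i+1}(y)=\sum_x\mu(x,y)h_i(x)$. Splitting $\mu$ into the right-hand side of \eqref{eq:doeblin} and a nonnegative remainder, we obtain
\[
\delta_{i+1}\le\delta_i-c\gamma\,\mu_{i+1}(\calG^+)\Big(\mu_i(|h_i|\mathbf 1_{\calG^-})-|\mu_i(h_i\mathbf 1_{\calG^-})|\Big).
\]
Since $|h_i|\le1$ and $\mu_i(h_i)=0$, the last bracket is at least $(\delta_i-2\eps')_+$. It follows that $\delta_m\le2\eps'+(1-c\gamma/2)^{m-1}$, which is at most $3\eps'$ for $m$ large. The covariance in the claim is at most $2\delta_m$ in absolute value.\hfill$\diamond$

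\medskip
We now prove the lemma. Let $|F|\le1$. Outside of $\calA_4(r,R)$, the partition $\Pi$ does not depend on the edges of $\La_r$. On $\calA_4(r,R)\cap\calT$, it is the partition induced by $X_m$, with the classes of the two crossing clusters merged if and only if $\bb_1=1$. Let $v(X_m)$ be the change in $F$ caused by this merging, and set
\[
u_e(X_1):=\EE[\bb_1(\omega\cup e)-\bb_1(\omega\setminus e)\mid X_1],\qquad u_\square(X_1):=\EE[1-\bb_1(\omega)\mid X_1].
\]
The edge $e$ affects $\bb_1$ or $\Pi$ only on $\calA_4(1,r)$. In particular $0\le u_e\le\pi(r)$. By \eqref{eq:T} and Claim~\ref{claim:mix},
\begin{align*}
\sigma_e(F)&=Z\,\QQ[u_e]\,\QQ[v]+O(\eps\,\pi(r)\pi(r,R)),\\
\sigma_\square(F)&=Z\,\QQ[u_\square]\,\QQ[v]+O(\eps\,\pi(r,R)),
\end{align*}
with absolute constants. Finally, $\QQ[u_\square]=\QQ[\bb_m=0]\ge c$ for small $\eps$, by \ref{E3} and \eqref{eq:T}. Take $\rho_e:=\QQ[u_e]/\QQ[u_\square]$, which does not depend on $F$, and use $\pi(r)\pi(r,R)\le C\pi(R)$.
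\end{proof}

\appendix
\section{Appendix}\label{sec:app}

The following estimates are classical. For \ref{E1}, see the appendix of \cite{DMT21}. For \ref{E2}--\ref{E4}, see \cite{Kes87,Nol08}, or \cite{DMT20} for a treatment on the square lattice. Item \ref{E5} is due to Kesten \cite{Kes87}; see also \cite{Nol08}, and \cite{DM22} for the comparison between $\xi$ and the characteristic length. For \ref{E6}, see \cite{CCGKS89} or \cite[Chapters~8 and~11]{Gri99}.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} \emph{Box crossing.} For fixed $K$, rectangles of bounded aspect ratio and of size at most $K\xi(p)$ are crossed with $\PP_p$-probability bounded away from $0$ and $1$. Here $\xi(p_c)=\infty$. Consequently $c(r/R)^C\le\theta_{r,R}(p_c)\le C(r/R)^c$ for $1\le r\le R$, and $\theta_{r,s}(p_c)\theta_{s,R}(p_c)\le C\theta_{r,R}(p_c)$ for $0\le r\le s\le R$.

\item\label{E2} \emph{Four arms.} There exists $\alpha\in(0,1)$ such that for $1\le r\le s\le R$,
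\[
\pi(r,s)\pi(s,R)\le C\pi(r,R)\qquad\text{and}\qquad\pi(r,R)\ge c(r/R)^{2-\alpha}.
\]
Hence $\pi(r)\le C(R/r)^{2-\alpha}\pi(R)$. For $q\in\{1,1+\alpha/2\}$ we have $q(2-\alpha)<2$, so
\begin{equation}\label{eq:w}
w(r)\le C(r/R)^\alpha w(R)\qquad\text{and}\qquad\sum_{x\in\La_R}\pi(|x|)^q\le CR^2\pi(R)^q.
\end{equation}

\item\label{E3} \emph{Consequences of arm separation.} For $R\ge2r\ge2$, with $\PP$-probability at least $c\pi(r,R)$, two distinct clusters of $\omega\cap\La_R$ join $\La_r$ to $\partial\La_R$. Also, $\theta_{N,2N}'(p_c)\ge c\,w(N)$ for $N\ge1$.

\item\label{E4} \emph{Three arms in a half-plane.} Let $H$ be a half-plane bounded by a lattice line through $y$. Let $\calH_y(r,R)$ be the event that some cluster of $\omega\cap\Ann_y(r,R)\cap H$ crosses the annulus without touching $\partial H$. Such a cluster lies between two dual arms, and $\PP[\calH_y(r,R)]\le C(r/R)^2$ for $1\le r\le R$.

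\item\label{E5} \emph{Near-critical estimates.} Let $p\in(p_c,1)$ and $L=\lceil\xi(p)\rceil$. Then $(p-p_c)w(L)\asymp1$, and for $1\le r\le R\le L$,
\[
\PP_p[\calA_4(r,R)]\le C\pi(r,R),\qquad\theta_{r,R}(p)\le C\theta_{r,R}(p_c).
\]
Moreover, $\omega^\star$ crosses $\Ann(n,2n)$ with probability at most $C\ee^{-cn/L}$. Summing over scales gives $\PP_p[\mathcal O_n]\le C\ee^{-cn/L}$, where $\mathcal O_n$ is the event that some circuit of $\omega^\star$ surrounds $0$ and is not contained in $\La_n$.

\item\label{E6} \emph{Duality.} For $p\in(p_c,1)$, $\xi(p)=\frac12\xi(1-p)$.
\end{enumerate}

We end by relating (SL) to the loops that separate primal and dual clusters, drawn as disjoint simple curves. An \emph{$\eps$-matching} between two collections of loops is a partial bijection which covers all loops of spherical diameter greater than $\eps$, and pairs loops at uniform spherical distance at most $\eps$, up to reparametrisation and reversal. The main theorem of \cite{OAI26}, for cluster weight $1$, asserts the hypothesis of the next lemma, with the nested whole-plane $\mathrm{CLE}_6$ as the limit.

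\begin{lemma}\label{lem:loops}
Suppose that the collection of all loops of critical percolation, scaled by $1/N$, converges in law in the topology of $\eps$-matchings as $N\to\infty$. Then \textup{(SL)} holds.
\end{lemma}

\begin{proof}
The \emph{pattern} of a loop records which of the curves $\Gamma_i$ it meets and which it surrounds. Call a loop \emph{relevant} if it meets at least two of them, or surrounds some but not all of them. Let $\mathbf S$ record the number of relevant loops with each pattern. Let $\tau$ be the type, primal or dual, of the cluster just inside the innermost loop surrounding all the $\Gamma_i$.

We first check that $(\mathbf S,\tau)$ determines whether $\Gamma_i\lra\Gamma_j$. The loops cut the plane into regions, one for each primal or dual cluster. These regions form a tree whose edges are the loops, and the regions meeting $\Gamma_i$ form a subtree. We must decide whether the subtrees of $\Gamma_i$ and $\Gamma_j$ share a primal region. They do if a loop meets both curves. They are disjoint if and only if some loop avoids both curves and separates them. In the remaining case they share exactly one region, the deeper of their two outermost regions. Its type is $\tau$ if and only if $\max(n_i,n_j)$ is even, where $n_i$ is the number of relevant loops surrounding $\Gamma_i$.

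Relevant loops have diameter at least $dN$ and meet $\La_{N/d}$, for some $d>0$ depending on the squares. By \ref{E1}, they all lie in $\La_{KN}$ with high probability if $K$ is large. In this box, after scaling, the spherical and Euclidean metrics are comparable. Suppose that a loop of diameter at least $dN/2$ comes within $\eps N$ of $\Gamma_i$, but does not reach distance $\eps N$ on both of its sides. Then either it passes within $2\eps^{1/4}N$ of a corner, or it creates a primal or dual half-plane three arm event between the scales $C\eps N$ and $\eps^{1/4}N$ along a side. By \ref{E1} and \eqref{eq:three}, this has probability $O(\eps^c)$. Outside of this event, large loops keep their pattern when moved by less than $\eps N/2$.

For $N,N'$ large, the hypothesis allows us to couple the two scaled collections so that they admit an arbitrarily fine matching with high probability. By the previous paragraph, the two values of $\mathbf S$ then agree with high probability. Thus the law of $\mathbf S$ converges in total variation. Finally, the map $\omega\mapsto\omega^\star+(\frac12,\frac12)$ preserves $\PP$. With probability tending to one, it preserves $\mathbf S$ and flips $\tau$. Hence $\tau$ is asymptotically a fair coin independent of $\mathbf S$, and (SL) follows.
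\end{proof}

\end{document}
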